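\documentclass[a4paper]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz,xspace,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{inproof}[1]{\noindent{\bf Proof of Claim #1.}}{\hfill$\blacksquare$\medskip}

\newcommand{\puz}{\textsc{Graph Puzzle}\xspace}
\newcommand{\peb}{\textsc{Pebble Motion}\xspace}
\newcommand{\mapf}{\textsc{Multi-Agent Path Finding}\xspace}
\newcommand{\seq}{\textsc{Sequential Token Swapping}\xspace}
\newcommand{\tok}{\textsc{Token Swapping}\xspace}
\newcommand{\msi}{\textsc{Multicolored Subgraph Isomorphism}\xspace}
\newcommand{\sat}{\textsc{3-Sat}\xspace}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\inn}{in}
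\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\dst}{dst}

\title{Approximability of the Graph 15-Puzzle and its Variants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the 15-puzzle on a graph, all vertices but one carry distinct tokens, and a move slides a token along an edge to the free vertex. The goal is to reach a given placement in as few moves as possible. The problem has been known to be NP-hard since 1984, and on square grids it has a constant-factor approximation algorithm.

We show that general graphs admit no such algorithm: the problem is NP-hard to approximate within every constant factor, even on bipartite graphs of maximum degree three. Moreover, the ratio on $n$-vertex graphs must be $\Omega(\sqrt{\log n/\log\log n})$, unless \sat on formulas of size $N$ can be solved in randomized time $N^{O(\log\log N)}$.

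The same bounds hold for \peb, for \mapf with the total distance objective, and for \seq. The reduction is built from the linker gadgets of Bonnet, Miltzow, and Rz\k{a}\.zewski.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many planning tasks consist of rearranging objects that obstruct one another, such as robots in a warehouse or containers in a yard. The usual abstraction places the objects on the vertices of a graph and lets them slide along edges to unoccupied vertices. Its best-known instance is the 15-puzzle, where the graph is the $4\times4$ grid and only one vertex is unoccupied.

The \puz problem is the same game on an arbitrary board. The input is a connected graph $G$ with $n$ vertices and two placements of $n-1$ distinct tokens, a start placement and a target placement. The unoccupied vertex is the \emph{hole}. A \emph{move} slides a token from a neighbor of the hole into the hole. For an instance $I$, we write $\opt(I)$ for the least number of moves leading from the start to the target.

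Solvability is well understood. Wilson~\cite{Wilson} determined the reachable placements. Kornhauser, Miller, and Spirakis~\cite{KMS} treated any number of holes, a problem known as \peb, and showed that $O(n^3)$ moves suffice for every solvable instance. Finding a shortest solution is NP-hard, as proved by Goldreich~\cite{Goldreich} in 1984. Ratner and Warmuth~\cite{RW} showed that it stays NP-hard on square grids (see also Demaine and Rudoy~\cite{DR}), and they gave a constant-factor approximation algorithm for that case.

These results leave open whether a constant factor can be achieved on all graphs. The question is equally open for the variants studied since. In \mapf several tokens may move at the same time, and minimizing the total distance traveled is NP-hard~\cite{YL,GH}. In \seq the tokens have colors and the solver chooses which token plays the hole~\cite{Yamanaka,Kiya}. For this problem Yamanaka et al.~\cite{Yamanaka} proved hardness of approximation within $1+\varepsilon$ for some $\varepsilon>0$. We know of no stronger lower bound on approximating the number of moves in any of these models.

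A positive answer would not have been surprising. In \tok, where any two adjacent tokens may be exchanged, Miltzow et al.~\cite{Miltzow} obtain a 4-approximation on every graph. Our main result is that nothing similar is possible for sliding tokens.

\begin{theorem}[No Constant Factor]\label{th:const}
For every constant $\rho\geq1$, it is NP-hard to approximate \puz within factor $\rho$, even for solvable instances on bipartite graphs of maximum degree $3$.
\end{theorem}

The degree bound cannot be lowered, since the puzzle is trivial on paths and cycles. With a stronger assumption, the same reduction gives a factor that grows with the graph.

\begin{theorem}[Polylogarithmic Hardness]\label{th:log}
There is a constant $\eta>0$ such that no polynomial-time algorithm approximates \puz on these instances within factor $\eta\sqrt{\log n/\log\log n}$, unless \sat on formulas of size $N$ has a bounded-error randomized algorithm with running time $N^{O(\log\log N)}$.
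\end{theorem}

Our soundness proof uses little more than the fact that tokens cannot pass each other on a path. It therefore applies to the other models too; see Table~\ref{tab:summary}.

\begin{corollary}\label{cor:variants}
Theorems~\ref{th:const} and~\ref{th:log} also hold for
\begin{enumerate}[(a)]
\item \peb,
\item \mapf with the total distance objective, whether or not tokens may rotate along fully occupied cycles,
\item \seq, even if all colors are distinct.
\end{enumerate}
\end{corollary}

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
 & NP-hard before & NP-hard now\\
\midrule
\puz & exact \cite{Goldreich,RW} & \textbf{every constant} (Th.~\ref{th:const})\\
\peb & exact \cite{Goldreich,RW} & \textbf{every constant} (Cor.~\ref{cor:variants})\\
\mapf & exact \cite{YL,GH} & \textbf{every constant} (Cor.~\ref{cor:variants})\\
\seq & $1+\varepsilon$ \cite{Yamanaka} & \textbf{every constant} (Cor.~\ref{cor:variants})\\
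\bottomrule
\end{tabular}
\caption{Hardness of approximating the total number of moves.}
\label{tab:summary}
\end{table}

The starting point of the proof is the \emph{linker gadget}, introduced by Bonnet, Miltzow, and Rz\k{a}\.zewski~\cite{BMR} to show that \tok is $W[1]$-hard. A linker offers parallel \emph{private paths}, filled with tokens that are already in place. Using a private path disturbs these tokens, so a short solution sends all the traffic of the linker through one path, and this path encodes a vertex of a host graph. Hiken and Wein~\cite{HW} combined a similar arrangement of paths with \textsc{Label Cover} to show that \tok is hard to approximate within any factor below $14/13$.

In \tok, sharing a path can save only a constant factor. With sliding tokens the saving is unbounded. One token needs $\Omega(D^2)$ moves to get through a full private path of length $D$, and we arrange that $D$ tokens together need only $O(D^2)$. To turn this saving into a gap, we must keep tokens from reaching an already opened path by a detour. Here we borrow the method that Andrews~\cite{Andrews} developed for buy-at-bulk network design: each path is replaced by many copies, routes choose copies at random, and the resulting structure has few short cycles. The exponent $1/2$ in Theorem~\ref{th:log} also comes from this method. What we add is a linker that works with a single hole and degree three, together with a procedure that moves tokens through it in batches. We give all details of the probabilistic part, including a derandomization for constant factors.

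Section~\ref{sec:prelim} proves the bound for one private path. The reduction is in Section~\ref{sec:lower}, the variants are treated in Section~\ref{sec:variants}, and Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

A sequence of moves in \puz is determined by the walk of the hole. Its effect on positions does not depend on the names of the tokens, and the reversed walk undoes it.

We prove lower bounds in a more permissive model. A \emph{schedule} is a sequence of placements of tokens on distinct vertices. In each step, every token stays or moves along an edge, and no two tokens use the same edge in opposite directions. The \emph{cost} of a schedule is the total number of moves of all tokens. A solution of \puz is a schedule whose cost is its length. Deleting a token from a schedule leaves a schedule.

A \emph{rail} is a path $q_0q_1\ldots q_D$ whose interior vertices have degree $2$ in $G$. A token \emph{crosses} the rail if it walks from one end to the other through the interior.

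\begin{proposition}\label{prop:rail}
Consider a rail of even length $D\geq4$ with at most one initially unoccupied interior vertex. If some token crosses the rail during a schedule, then the tokens that start in its interior make at least $D^2/8$ moves in total.
\end{proposition}

\begin{proof}
Let $x$ be a token that crosses the rail, and suppose that a token $y$ never leaves the interior. During the crossing, the difference between the indices of the positions of $x$ and $y$ changes sign. This difference is never $0$ and changes by at most $2$ per step. So at some step it jumps between $-1$ and $1$, and the two tokens use the same edge in opposite directions. This is forbidden.

Hence a token starting on $q_i$ reaches an end of the rail, which takes at least $\min(i,D-i)$ moves. These numbers sum to $D^2/4$ over $0<i<D$. One missing token reduces the sum by at most $D/2\leq D^2/8$.
\end{proof}

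\section{Lower bounds on approximating Graph Puzzle}\label{sec:lower}

We reduce from the gap version of \msi, usually called \textsc{Label Cover}. An instance $(H,P)$ has a $d$-regular bipartite \emph{pattern graph} $P$, with left and right vertices, and a \emph{host graph} $H$. The vertices of $H$ are partitioned into classes $V_u$ of size $t$, one for each $u\in V(P)$. For every edge $e=uv$ of $P$, the set $E_e$ of host edges between $V_u$ and $V_v$ is non-empty. A choice of one vertex $\varphi(u)\in V_u$ for each $u$ \emph{realizes} $e=uv$ if $\varphi(u)\varphi(v)\in E_e$. Let $\val(H,P)$ be the largest fraction of edges of $P$ realized by one choice.

\begin{theorem}[PCP theorem~\cite{ALMSS} and parallel repetition~\cite{Raz}; see Feige~\cite{Feige}]\label{th:pcp}
There is a constant $c_0$ with the following property. Given a \sat formula of size $N$ and an integer $k\geq2$, one can compute in time $N^{O(\log k)}$ an instance $(H,P)$ with $d,t\leq k^{c_0}$, such that $\val(H,P)=1$ if the formula is satisfiable, and $\val(H,P)\leq k^{-3}$ otherwise.
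\end{theorem}

This is the clause--variable game for formulas with five occurrences of each variable, repeated $R=O(\log k)$ times. Its two sides have degrees $3^R$ and $5^R$. To make it regular, replace each vertex by as many copies as its degree, and join all copies of adjacent vertices. This preserves the value and gives $d=15^R$. Padding the classes with isolated vertices gives $t=7^R$.

Both theorems will follow from the next lemma.

\begin{lemma}\label{lem:main}
There are absolute constants $C$ and $k_0$ for which the following holds. Given $k\geq k_0$ and an instance $(H,P)$ of size $s$ with $d,t\leq k^{c_0}$, a randomized algorithm computes, in time $s^{O(1)}2^{O(k^2\log k)}$, an integer $\ell$ and a solvable instance $I$ of \puz on a bipartite graph of maximum degree $3$, such that:
\begin{enumerate}[(i)]
\item if $\val(H,P)=1$, then $\opt(I)\leq C\ell$;
\item if $\val(H,P)\leq k^{-3}$, then with probability at least $9/10$, every schedule that solves $I$, or $I$ with one token deleted, has cost at least $2^{-10}k\ell$.
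\end{enumerate}
For fixed $k$, there is a deterministic polynomial-time algorithm for which the conclusion of (ii) always holds.
\end{lemma}

\begin{proof}
Let $m=|E(P)|$, and set
\begin{gather*}
g=4k^2,\qquad \mu=2k^3t,\qquad D=d\mu,\qquad \Delta=Dt,\\
X=\Delta^{5g},\qquad Y=\mu X,\qquad J=mY,\qquad \ell=kJD.
\end{gather*}
The number $D$ is even and $\log X=O(k^2\log k)$. Since $|V(P)|=2m/d$, we have
\begin{equation}\label{eq:count}
|V(P)|\cdot kX=2kJ/D.
\end{equation}
We take $k_0\geq8$ large enough to ensure that
\begin{equation}\label{eq:large}
gt\leq D,\qquad 4\lceil\log_2(\Delta X+3)\rceil\leq D,\qquad 2t^2\,2^{-k}\leq2^{-8}.
\end{equation}

\paragraph{Linker gadget.}
We first describe an auxiliary multigraph $S$, whose vertices we call \emph{nodes}. For each $u\in V(P)$ it contains a linker $L_u$, made of one \emph{bundle} for each host vertex $a\in V_u$. A bundle has $k$ \emph{stages}, and each stage has $X$ \emph{private edges}. A private edge $c$ has ends $\inn(c)$ and $\out(c)$, and all private edges are pairwise disjoint. The private edges of the $j$-th stage have \emph{position} $j$ if $u$ is a left vertex, and position $k+j$ if $u$ is a right vertex. By~\eqref{eq:count}, there are $2kJt/D$ private edges in total.

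A bundle plays the part of one private path in the linker of~\cite{BMR}. In the final graph, each private edge becomes a pair of rails that can be turned like a conveyor belt; see Figure~\ref{fig:belt}. The intended solution turns the belts of only one bundle per linker.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.8]
\draw (0.5,0)--(11.5,0) (0.5,1)--(11.5,1);
\foreach \x in {1,2,10,11} \draw (\x,0)--(\x,1);
\foreach \x in {1,...,11} {\fill (\x,0) circle (2.5pt); \fill (\x,1) circle (2.5pt);}
\draw[fill=white] (2,0) circle (3.5pt);
\node[above] at (2,1.05) {$q_0$};
\node[above] at (10,1.05) {$q_D$};
\node[below] at (2,-.1) {$q_0'$};
\node[below] at (10,-.1) {$q_D'$};
\draw[->,thick] (4.5,1.4)--(7.5,1.4);
\draw[->,thick] (7.5,-.4)--(4.5,-.4);
\end{tikzpicture}
\caption{The two rails of a private path. One lap of the hole (white) moves the tokens one step in the direction of the arrows.}
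\label{fig:belt}
\end{figure}

\paragraph{Construction.}
For each edge $e=uv$ of $P$, with $u$ on the left, we create $Y$ \emph{jobs}, so that there are $J$ jobs in all. A job $r$ has two new nodes $\src(r)$ and $\dst(r)$, and one \emph{route} for each host edge $ab\in E_e$, where $a\in V_u$. We call $a$ and $b$ the \emph{labels} of the route.

The route chooses private edges $c_1,\ldots,c_k$ from the $k$ stages of the bundle of $a$, and $c_{k+1},\ldots,c_{2k}$ from the $k$ stages of the bundle of $b$. Every such choice is uniform within its stage and independent of all other choices. For this route we add $2k+1$ new edges, called \emph{links}:
\[
\src(r)\inn(c_1),\qquad \out(c_i)\inn(c_{i+1})\ \ (1\leq i<2k),\qquad \out(c_{2k})\dst(r).
\]
The route is thus a path with $4k+1$ edges. Different routes may share private edges, but they never share links.

Finally, we list all private edges in order of non-decreasing position. For consecutive edges $c,\tilde c$ in the list, we add a \emph{service edge} $\inn(c)\inn(\tilde c)$. This completes $S$, which is connected. A given private edge can be chosen by at most $dYt=\Delta X$ routes, so every node has degree at most $\Delta X+3$.

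Next we turn $S$ into a graph $B$ of maximum degree $3$.
\begin{itemize}
\item Replace each node by a balanced binary tree with one leaf for each incident edge (a single vertex if there is only one). The tree of $\src(r)$ gets an extra leaf $\sigma_r$, and the tree of $\dst(r)$ gets an extra leaf $\tau_r$.
\item Subdivide every tree edge once. Let $w_r$ be the subdivision vertex adjacent to $\tau_r$.
\item Replace each edge of $S$ by a \emph{long path} between the corresponding leaves. Its length is $gD$ for a service edge, and $D$ otherwise.
\end{itemize}
We speak of private paths, links, and service paths in $B$. The graph $B$ is bipartite, because every edge was replaced by a path of even length. By~\eqref{eq:large}, each subdivided tree has diameter at most $D$. Every neighbor of a vertex of degree $3$ is a subdivision vertex of a tree.

The graph $G$ consists of an \emph{upper} copy of $B$, with vertices $v$, and a \emph{lower} copy, with vertices $v'$. We add a \emph{rung} $vv'$ for every vertex $v$ that has degree at most $2$ in $B$ and is not an interior vertex of a private path. Then $G$ is connected and bipartite, has maximum degree $3$, and has $m\cdot2^{O(k^2\log k)}$ vertices. Both copies of each private path are rails.

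We write a private path $c$ as $q_0\ldots q_D$, with $q_0$ in the tree of $\inn(c)$. The hole starts and ends on the vertex $q_0'$ of the first private path in the list. For each job $r$, the token on $\sigma_r$ is called the \emph{traveler} of $r$, and its destination is $\tau_r$. The token on $\tau_r$ must go to $\tau_r'$, and the token on $\tau_r'$ must go to $\sigma_r$. Every other token must end where it starts. This defines $I$.

\paragraph{The random choices.}
A \emph{slot} is a pair of a route and a position in $\{1,\ldots,2k\}$. Let $\Gamma$ be the bipartite multigraph whose vertices are the jobs and the private edges, and in which each slot joins its job to the private edge it has chosen. A job is \emph{tangled} if the vertices at distance at most $2g+1$ from it induce a subgraph of $\Gamma$ with a cycle. Two parallel edges count as a cycle.

\begin{claim}\label{cl:tangled}
Each job is tangled with probability at most $1/200$.
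\end{claim}

\begin{inproof}{\ref{cl:tangled}}
Suppose that $r$ is tangled, and consider a breadth-first search tree with one additional edge. We obtain a walk from $r$ along $p\leq4g+3$ distinct slots, whose vertices are distinct except that the last one repeats an earlier one.

Call a slot together with a private edge that it could choose a \emph{candidate}. A job lies in at most $2kt^2X\leq\Delta X$ candidates, and a private edge lies in at most $\Delta X$. A fixed job and a fixed private edge lie together in at most $t\leq\Delta$ candidates. So there are at most $(\Delta X)^{p-1}\cdot p\Delta$ possible walks of length $p$, and each is present with probability $X^{-p}$. Summing over $p$ bounds the probability by $(4g+3)^2\Delta^{4g+3}/X=(4g+3)^2\Delta^{3-g}\leq1/200$.
\end{inproof}

Let $F$ be a set of private edges. A host vertex is \emph{$F$-heavy} if more than $kX/16$ edges of its bundle are in $F$, and \emph{$F$-light} otherwise. A job is \emph{$F$-lucky} if one of its routes has an $F$-light label $a$, and at least $k/2$ of the $k$ private edges that this route chooses in the bundle of $a$ are in $F$. An edge $e$ of $P$ is \emph{mixing} if, for every $F$, at most $Y/4$ jobs of $e$ are $F$-lucky.

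\begin{claim}\label{cl:mixing}
Each edge of $P$ is mixing with probability at least $1-1/200$.
\end{claim}

\begin{inproof}{\ref{cl:mixing}}
For $e=uv$, only the part of $F$ in $L_u\cup L_v$ matters, and there are $2^{2tkX}\leq2^{Y/2}$ possibilities for it. Fix one. Consider a route with an $F$-light label $a$. Let $p_j$ be the fraction of the $j$-th stage of the bundle of $a$ that lies in $F$. The average of the $p_j$ is at most $1/16$. Let $Z$ count the edges of $F$ that the route chooses in this bundle. By Markov's inequality and the AM--GM inequality,
\[
\Pr[Z\geq k/2]\leq\frac{\mathbb E[9^Z]}{3^k}=\frac{\prod_j(1+8p_j)}{3^k}\leq\frac{(3/2)^k}{3^k}=2^{-k}.
\]
A job has at most $t^2$ routes, each with two labels. By~\eqref{eq:large}, it is $F$-lucky with probability at most $2^{-8}$. Jobs choose independently, so more than $Y/4$ jobs of $e$ are $F$-lucky with probability at most $2^Y(2^{-8})^{Y/4}=2^{-Y}$. The union bound over $F$ gives $2^{-Y/2}\leq1/200$.
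\end{inproof}

A job is \emph{bad} if it is tangled or if its edge of $P$ is not mixing. The expected number of bad jobs is at most $J/100$. So, with probability at least $9/10$,
\begin{equation}\label{eq:fine}
\text{at most $J/8$ jobs are bad.}
\end{equation}

For fixed $k$ we can achieve~\eqref{eq:fine} deterministically. The numbers $d,t,X,Y$ are then bounded by constants. Whether a job of $e$ is bad depends only on the slots of jobs whose edges are within distance $g$ of $e$ in the line graph of $P$. These are constantly many random variables with constant range. Hence the expected number of bad jobs, conditioned on any values of some of the slots, can be computed in polynomial time by enumeration. We fix the slots one at a time without increasing this expectation.

\paragraph{Correctness.}
$(\Rightarrow)$ Select one route for each job, for now arbitrarily, and let $A$ be the set of private edges on the selected routes. We show that $I$ has a solution with $O(\ell+|A|D^2)$ moves.

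A traveler is \emph{delivered} at the moment when it is brought to $w_r$ with the hole on $w_r'$. Before that it is \emph{active}. We first build a walk $W$ of the hole that delivers all travelers and never visits a vertex $\tau_r$ or $\tau_r'$. This walk may displace other tokens freely. Active travelers always stay in the upper copy, so the hole can walk in the lower copy without disturbing them.

\begin{claim}\label{cl:transport}
Let $Q$ be a path of $B$ that contains no interior vertex of a private path and no vertex $\tau_r$. Suppose that a traveler is on the first vertex of $Q$, with the hole on the lower copy of that vertex. Suppose also that no other active traveler is on $Q$ or on a subdivision vertex of a tree. Then $O(|Q|)$ moves bring the traveler to the last vertex of $Q$ and the hole to its lower copy. No other active traveler moves, and the hole visits no $\tau_r$ or $\tau_r'$.
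\end{claim}

\begin{inproof}{\ref{cl:transport}}
It suffices to advance along one edge $xy$ of $Q$. If $x$ has a rung, put $\hat x=x$. Otherwise $x$ has degree $3$ in $B$, and we let $\hat x$ be a neighbor of $x$ other than $y$. This neighbor is a subdivision vertex, so it has a rung. Define $\hat y$ symmetrically. The hole follows the walk
\[
x',\ y',\ \hat y',\ \hat y,\ y,\ x,\ \hat x,\ \hat x',\ x',\ y',
\]
with immediate repetitions omitted. The traveler moves once, from $x$ to $y$. The only upper vertices visited are $x$, $y$, $\hat x$, and $\hat y$.
\end{inproof}

We process the private paths in the order of the list. Between two of them, the hole walks along the lower copy of the service path, using $O(gD)$ moves. We maintain the following invariant between private paths: each active traveler waits either on its initial vertex $\sigma_r$, or at the midpoint of the link of its selected route that follows the last private path it has crossed.

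Let $c=q_0\ldots q_D$ be the current private path, and suppose that it lies on $h$ selected routes. If $h=0$, we do nothing. Otherwise, all smaller positions have been processed, so $c$ is the next private path for each of these $h$ travelers. Starting with the hole on $q_0'$, we perform $h+D-1$ rounds of the following steps.
\begin{enumerate}
\item If one of the $h$ travelers is still waiting, walk the hole to the vertex below it, and bring the traveler along its route to $q_0$ by Claim~\ref{cl:transport}.
\item Let the hole run the lap $q_0',q_1',\ldots,q_D',q_D,q_{D-1},\ldots,q_0,q_0'$. For each $i<D$, this moves the token on $q_i$ to $q_{i+1}$.
\item If an active traveler is on $q_D$, walk the hole to $q_D'$. By Claim~\ref{cl:transport}, bring the traveler to the midpoint of its next link, or to $w_r$ if $c$ has position $2k$. Return the hole to $q_0'$ in the lower copy.
\end{enumerate}
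The claim applies in steps~1 and~3. Indeed, the other active travelers are on their initial leaves, on their own links, or in the interior of $c$. Step~3 also ensures that no active traveler is on $q_D$ when a lap starts, so none enters the lower copy. The traveler loaded in round $j$ reaches $q_D$ in round $j+D-1$. Thus all $h$ travelers cross $c$, and the invariant is restored.

Each round takes $O(D)$ moves, so $c$ takes $O(hD+D^2)$ moves. The numbers $h$ sum to $2kJ$. Using $gt\leq D$, we obtain
\[
|W|=O\bigl(kJD+|A|D^2+gD\cdot kJt/D\bigr)=O(\ell+|A|D^2).
\]

It remains to restore the displaced tokens, which we do by conjugation, as is customary for permutation puzzles. At the moment when the traveler of $r$ is delivered, insert into $W$ the closed walk $w_r',\tau_r',\tau_r,w_r,w_r'$. It puts the traveler on $\tau_r$, the token from $\tau_r$ on $\tau_r'$, and the token from $\tau_r'$ on $w_r$. All other tokens are unaffected. After the modified walk, run the original $W$ backwards.

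Without the insertions, this would return every token to its start. The insertion for $r$ leaves two tokens on $\tau_r$ and $\tau_r'$, which $W$ never visits. It also lets the token from $\tau_r'$ take over the trajectory of the traveler, which ends on $\sigma_r$. Insertions for different jobs concern disjoint triples of tokens. Hence we reach the target placement in $2|W|+4J$ moves. In particular, $I$ is always solvable.

Now suppose that $\varphi$ realizes all edges of $P$. For each job of $uv$, select the route with labels $\varphi(u)$ and $\varphi(v)$. Then $A$ meets only one bundle of each linker, and $|A|\leq2kJ/D$ by~\eqref{eq:count}. The solution has $O(\ell)$ moves, with an absolute implied constant. This proves (i).

\medskip
$(\Leftarrow)$ We first show that a short path in $S$ must essentially follow a route.

\begin{claim}\label{cl:route}
Let $r$ be a job that is not tangled. Let $Q$ be a simple path in $S$ from $\src(r)$ to $\dst(r)$, with fewer than $g$ edges and no service edge. Then there is a route of $r$ such that fewer than $k/2$ of its private edges are missing from $Q$.
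\end{claim}

\begin{inproof}{\ref{cl:route}}
The vertices within distance $2g+1$ of $r$ induce a tree $T$ in $\Gamma$, which we root at $r$. Jobs have even depth, so $T$ contains all slots of each of its jobs. For a job $x$ of $T$, let $\Theta_x\subseteq S$ be the union of its routes. Since $T$ has no parallel edges, these routes are internally disjoint. Consequently, the simple $\src(x)$--$\dst(x)$ paths in $\Theta_x$ are exactly the routes, and every cycle of $\Theta_x$ has $8k+2$ edges. Let $S_x$ be the union of the graphs $\Theta_y$ over all jobs $y$ in the subtree of $x$, including $x$.

Map $\src(x)$ and $\dst(x)$ to the vertex $x$ of $\Gamma$, and map $\inn(c)$ and $\out(c)$ to $c$. Both ends of a private edge have the same image. The ends of a link of a job $x$ are mapped to $x$ or to its neighbors. So the images of the nodes of $Q$, and the jobs owning its links, are within distance $2g$ of $r$. It follows that $Q\subseteq S_r$.

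Consider any job $x$ of $T$ and a simple path $Q'\subseteq S_x$ with both ends in $\Theta_x$. A \emph{detour} is a subpath of $Q'$ between consecutive visits to $\Theta_x$ that is not an edge of $\Theta_x$. Let $y$ be a grandchild of $x$, with parent $c$. As $T$ is a tree, $S_y$ meets $\Theta_x$, and the graphs $S_{\tilde y}$ of the other grandchildren, only in the edge $c$ and its ends. Hence each detour lies in one such $S_y$ and joins $\inn(c)$ to $\out(c)$. Replacing every detour by the corresponding edge $c$ gives a simple path in $\Theta_x$ with the same ends and no more edges. We call it the \emph{shortcut} of $Q'$ at $x$.

The shortcut of $Q$ at $r$ is a route of $r$. Each of its private edges missing from $Q$ corresponds to a detour. Consider one detour, lying in $S_y$ and replaced by $c$, and take its shortcut at $y$. This is a path from $\inn(c)$ to $\out(c)$ in $\Theta_y$. It does not use $c$, because the detour does not, and shortcutting at $y$ introduces only children of $y$. Together with $c$ it forms a cycle of $\Theta_y$. So the detour has at least $8k+1$ edges. The number of detours is therefore less than $g/(8k+1)<k/2$.
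\end{inproof}

Assume that $\val(H,P)\leq k^{-3}$ and that~\eqref{eq:fine} holds. Suppose, for a contradiction, that a schedule of cost less than $2^{-10}k^2JD$ solves $I$, possibly with one token deleted.

Let $F$ be the set of private edges for which some token crosses one of the two rails. Different rails start with disjoint sets of interior tokens. Proposition~\ref{prop:rail} thus gives $|F|<2^{-7}k^2J/D$. The number of $F$-heavy host vertices is at most
\[
\frac{16|F|}{kX}<\frac{kJ}{8DX}=\frac{km}{8d}.
\]
Call $u\in V(P)$ \emph{crowded} if $V_u$ has more than $k$ vertices that are $F$-heavy. Fewer than $m/(8d)$ vertices are crowded, and they are incident to fewer than $m/8$ edges.

Call $e\in E(P)$ \emph{covered} if some edge of $E_e$ has two $F$-heavy ends. Choose $\varphi(u)$ uniformly among the $F$-heavy vertices of $V_u$, independently for each $u$, and arbitrarily if there are none. A covered edge with no crowded end is realized with probability at least $k^{-2}$. Since $\val(H,P)\leq k^{-3}$, there are at most $m/k\leq m/8$ such edges. Altogether, at most $m/4$ edges are covered.

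We now discard four kinds of jobs:
\begin{itemize}
\item the jobs of covered edges, of which there are at most $J/4$;
\item the bad jobs, of which there are at most $J/8$;
\item the $F$-lucky jobs of mixing edges, of which there are at most $J/4$;
\item the jobs whose traveler was deleted or makes at least $gD=4k^2D$ moves, of which there are at most $1+2^{-12}J\leq J/8$.
\end{itemize}
Some job $r$ remains. It is neither tangled nor $F$-lucky, and its edge of $P$ is not covered.

Project the walk of its traveler to $B$, and record each passage through a long path from one end to the other. These passages form a walk from $\src(r)$ to $\dst(r)$ in $S$. The traveler makes fewer than $gD$ moves, so this walk has fewer than $g$ edges and no service edge. Each private edge on it belongs to $F$: there are no rungs in the interior of a private path, so a passage through it crosses one rail.

Extract a simple path from this walk and apply Claim~\ref{cl:route}. We get a route of $r$ that has fewer than $k/2$ private edges outside $F$. In each of its two bundles, it therefore has more than $k/2$ private edges in $F$. One of its labels is $F$-light, because the edge of $r$ is not covered. So $r$ is $F$-lucky, a contradiction. This proves (ii).
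\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:const}]
Fix $k\geq k_0$ with $k>2^{10}C\rho$. Apply Theorem~\ref{th:pcp} and then the deterministic version of Lemma~\ref{lem:main}. This takes polynomial time. A satisfiable formula gives $\opt(I)\leq C\ell$, and an unsatisfiable one gives $\opt(I)\geq2^{-10}k\ell>\rho C\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:log}]
For a sufficiently large formula of size $N$, take $k=\lceil\sqrt{\log N}\,\rceil$. Theorem~\ref{th:pcp} and Lemma~\ref{lem:main} produce $I$ in time $N^{O(\log k)}2^{O(k^2\log k)}=N^{O(\log\log N)}$. The number $n$ of vertices satisfies $\log n=O(k^2\log k)$, and so $k=\Omega(\sqrt{\log n/\log\log n})$. For a small enough $\eta$, the ratio in the statement is less than $2^{-10}k/C$.

Run the approximation algorithm on $I$, and accept if its solution has fewer than $2^{-10}k\ell$ moves. A satisfiable formula is always accepted. An unsatisfiable formula is rejected with probability at least $9/10$.
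\end{proof}

\section{Variants of Graph Puzzle}\label{sec:variants}

In \peb, the number of holes is arbitrary and tokens move one at a time. In \mapf with the total distance objective, a solution is a schedule in the sense of Section~\ref{sec:prelim}, and its cost is minimized. Some versions of this problem forbid rotations along fully occupied cycles, or forbid entering a vertex that is vacated in the same step.

In \seq, every vertex carries a colored token. A solution is a walk: the token on its first vertex, which we call the \emph{mover}, is carried along the walk by successive swaps. The target coloring must be reached with as few swaps as possible.

\begin{proof}[Proof of Corollary~\ref{cor:variants}]
It suffices to check that both bounds of Lemma~\ref{lem:main} carry over.

For (a) and (b), use the instance $I$ unchanged. A solution of \puz is valid in each of these models and has the same cost, which gives the upper bound. Conversely, a solution in any of these models is a schedule, so the lower bound applies.

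For (c), put an additional token on the hole of $I$, with that same vertex as its destination, and give all tokens different colors. Choosing the additional token as the mover reproduces any solution of $I$. Conversely, take a solution with an arbitrary mover, and delete the mover and the additional token. What remains is a schedule that solves $I$ with at most one token deleted. Its cost is at most the number of swaps, so the lower bound applies again.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Our results rule out a constant ratio, but they do not determine the optimal one. The main remaining question is whether \puz has a polylogarithmic approximation algorithm on all graphs.

Second, our graphs are far from planar, and the proof relies on this, because tokens could change routes at a crossing. Does the constant-factor approximation of Ratner and Warmuth extend to planar graphs, or at least to two-dimensional grids with obstacles?

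Finally, our derandomization runs in polynomial time only for fixed $k$. It would be interesting to obtain a polylogarithmic lower bound assuming only $\mathrm{P}\neq\mathrm{NP}$.

\end{document}
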